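# Enhancing the higher pages of the filtered derived category

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction
2. Higher pages in the language of stable ∞-categories
3. Higher pages in the language of décalage
4. Application: dependence on the page
5. Application: synthetic spectra
6. References

**Abstract.** Gwilliam and Pavlov identified the localization of sequences in a stable ∞-category at the maps that are invertible on the first page of the spectral sequence. We extend their theorem to every page. The localization at the $r$th page is stable, although for $r\ge2$ the localization functor is not exact. Under mild hypotheses it is presentable and is given by a completion. For modules over a filtered ring spectrum $R$ we identify it with complete modules over the $(r-1)$-fold décalage of $R$. As applications, we show that for spectra the answer depends on $r$, and we exhibit $\tau$-complete hypercomplete synthetic spectra as a localization of filtered spectra.

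## 1 Introduction

Many filtrations are canonical only from some page of their spectral sequence onward. Cell decompositions and Adams resolutions are standard examples. It is therefore natural to invert the maps of filtered objects that induce isomorphisms on the $r$th page. The main theorem of Gwilliam and Pavlov [GP] describes the outcome for $r=1$. We describe it for all $r$.

The later pages require a different method. For $r\ge2$, the cofiber of the canonical map between a sequence and its shift has vanishing $r$th page, yet that map is usually not inverted. So the localization is not a Verdier quotient, and its stability is not apparent.

We first recall the classical construction, then state our results and compare them with earlier work.

### The classical construction

Let $\mathcal C$ be a stable ∞-category and put $\mathrm{Seq}(\mathcal C)=\mathrm{Fun}((\mathbb Z,\le),\mathcal C)$. A sequence $X$ has shifts $X\langle s\rangle(n)=X(n-s)$, and its structure maps assemble into a map $\tau\colon X\langle1\rangle\to X$. We write $X/\tau^k$ for the cofiber of $\tau^k\colon X\langle k\rangle\to X$, and $\mathrm{Gr}_nX=X(n)/X(n-1)$.

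Fix a homological functor $H$ from $\mathcal C$ to an abelian category $\mathcal A$, and put $H_m=H\Sigma^{-m}$. For $r\ge1$, the $r$th exact couple of $X$ has the terms
$$D^r_{m,s}X=\operatorname{im}\big(H_mX(s-r+1)\to H_mX(s)\big),$$
$$E^r_{m,s}X=\operatorname{im}\big(H_m(X(s)/X(s-r))\to H_m(X(s+r-1)/X(s-1))\big).$$
Thus $E^rX=D^r(X/\tau^r)$ up to reindexing.

**Definition 1.1.** A map is a *$D^r$-equivalence* if it induces an isomorphism on $D^r$, and an *$E^r$-equivalence* if it induces an isomorphism on $E^r$. We denote the localizations of $\mathrm{Seq}(\mathcal C)$ at these classes by $\mathrm{Seq}_r(\mathcal C,H)$ and $\mathrm{Fil}_r(\mathcal C,H)$, respectively.

For complexes of modules over an ordinary ring, Deligne's décalage [Del] is known to give an equivalence $\mathrm{Fil}_{r+1}\simeq\mathrm{Fil}_r$; see [CG], [CELW], and [BCH]. The inverse shifts the filtration on each term of a complex by the degree of that term. This operation is not available for spectra.

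**Definition 1.2.** Suppose $\mathcal C$ is presentable. We call $H$ a *homology theory* if $\mathcal A$ is locally presentable and $H$ is accessible and preserves coproducts.

Examples include the usual homology theories on spectra, and $\pi_0$ for an accessible t-structure compatible with filtered colimits. Every presentable stable ∞-category has a homology theory that detects zero objects (Example 2.9).

### Overview of the paper and its main results

The shifts and $\tau$ descend to $\mathrm{Seq}_r$. When the limit exists, the *completion* of an object $Y$ of $\mathrm{Seq}_r$ is
$$\widehat Y=\operatorname{cofib}\big(\lim_nY\langle n\rangle\to Y\big).$$
We call $Y$ *complete* if $Y\to\widehat Y$ is an equivalence.

**Theorem 1.3.** *For all $\mathcal C$, $H$, and $r\ge1$, the ∞-categories $\mathrm{Seq}_r(\mathcal C,H)$ and $\mathrm{Fil}_r(\mathcal C,H)$ are stable, with suspension induced by $X\mapsto\Sigma X\langle r-1\rangle$.*

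*If $\mathcal C$ is presentable and $H$ is a homology theory, then both are presentable, and the following ∞-categories are equivalent:*

1. *$\mathrm{Fil}_r$, that is, sequences localized at $E^r$-equivalences;*
2. *$\mathrm{Seq}_r$ localized at the completion maps;*
3. *the essential image of completion on $\mathrm{Seq}_r$;*
4. *the complete objects of $\mathrm{Seq}_r$;*
5. *$\mathrm{Seq}_r$ reflectively localized at the maps from zero to constant sequences.*

*In this case the cofiber of $\tau$ defines a continuous and cocontinuous functor $\mathrm{Fil}_r\to\mathrm{Seq}_r$. It creates equivalences, and its composite with $D^r$ is $E^r$ up to reindexing.*

If $r=1$ and $H$ detects zero objects, then $\mathrm{Seq}_1=\mathrm{Seq}(\mathcal C)$ and the $E^1$-equivalences are the graded equivalences. This case is the main theorem of [GP].

For modules we can name these categories. A *filtered ring* is an $\mathbb E_1$-algebra $R$ in $\mathrm{Seq}(\mathrm{Sp})$ under Day convolution, and $\mathrm{Mod}_R$ is its ∞-category of left modules. Define $\mathrm{Seq}_r(R)$ and $\mathrm{Fil}_r(R)$ by localizing $\mathrm{Mod}_R$ as above, using homotopy groups. The décalage functor $\mathrm{Dec}$, recalled in §3, is lax symmetric monoidal.

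**Theorem 1.4.** *For every filtered ring $R$ and every $r\ge1$, the functor $\mathrm{Dec}^{r-1}$ induces equivalences*
$$\mathrm{Seq}_r(R)\simeq\mathrm{Mod}_{\mathrm{Dec}^{r-1}R},\qquad \mathrm{Fil}_r(R)\simeq\{\text{complete }\mathrm{Dec}^{r-1}R\text{-modules}\}.$$
*In particular, let $A$ be a ring spectrum and $r\ge2$. Then sequences of $A$-modules localized at $E^r$-equivalences are the complete modules over the filtered ring $w\mapsto\tau_{\ge\lceil -w/(r-1)\rceil}A$.*

If $A$ is discrete, this filtered ring does not depend on $r$, and we recover the classical equivalences. If $R$ is commutative, the tensor product on the right is a derived Day convolution (Proposition 3.4).

We prove Theorem 1.3 in §2 and Theorem 1.4 in §3. In §4 we show that the categories $\mathrm{Fil}_r(\mathrm{Sp},\pi_0)$ differ from one another. In §5 we identify $\mathrm{Fil}_2(\mathrm{Sp},E_*)$, for $E$ of Adams type, with $\tau$-complete hypercomplete synthetic spectra.

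### Notation

Categories and limits are ∞-categorical unless stated otherwise. Localization means freely inverting a class of morphisms, in a larger universe if necessary. We write $[X,Y]$, $\mathrm{Map}(X,Y)$, and $\mathrm{map}(X,Y)$ for the group, space, and spectrum of maps. The step sequence $\langle s,A\rangle$ is $0$ below index $s$ and $A$ from index $s$ on. For a sequence of spectra, $\pi_{m,s}X=\pi_mX(s)$.

### Relation to other work

The localizations at higher pages have been studied for filtered complexes by Cirici and Guillén [CG]. Model structures for them were constructed by Cirici, Egas Santander, Livernet, and Whitehouse [CELW], and monoidal ones were studied by Brotherston [Bro]. Boavida de Brito, Cirici, and Horel [BCH] state the décalage equivalence in ∞-categorical terms, over a discrete ring. The $E_r$-quasi-isomorphisms of these papers are our $E^{r+1}$-equivalences. Our $D^r$-equivalences are analogous to the $Z_r$-quasi-isomorphisms of [CELW].

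Décalage in stable ∞-categories comes from Bhatt, Morrow, and Scholze [BMS] and Antieau [Ant], and we use it as developed in [Ant].

The closest work for spectra is Lawson's [Law]. He turns the page on the mapping spaces of a category enriched in filtered spaces, and obtains a *successor category* that is often stable. He also relates this construction to décalage and to synthetic spectra. Versions of Lemmas 3.1 and 3.2 appear there, and our use of $\tau$-divisible attaching maps is close to his treatment of homotopy pullbacks. In a successor category a sequence vanishes only if $\tau$ is null on it, which is stronger than having zero second page. So that construction is analogous to the homotopy category of complexes, and ours is analogous to the derived category. To our knowledge the localizations in Theorems 1.3, 1.4, and 5.1 have not been identified before, beyond the first page and the case of complexes.

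Inverting $E^2$-equivalences of simplicial objects goes back to the resolution model structures of Dwyer, Kan, and Stover [DKS] and of Goerss and Hopkins [GH]. Modules over Whitehead filtrations and their variants are familiar models for synthetic categories; see [GIKR] and [BP, §9.2].

Several of our methods are also borrowed. Theorem 2.6 adapts the construction of the stable category of a Frobenius category, for which see [Jas]. Theorem 2.7 is modeled on Neeman's localization theory for well generated categories [Nee]. Proposition 3.3 is an approximation theorem in the style of Waldhausen and Cisinski [Cis, §7.6].

## 2 Higher pages in the language of stable ∞-categories

Let $\mathcal V$ be the smallest stable full subcategory of $\mathrm{Seq}(\mathrm{Sp})$ containing all $\langle s,\mathbb S\rangle$. It is closed under Day convolution. In this section $\mathcal S$ is a stable ∞-category with a $\mathcal V$-action that is exact in each variable. The action defines shifts and a map $\tau$ on $\mathcal S$.

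The examples we need are $\mathrm{Mod}_R$ and $\mathrm{Seq}(\mathcal C)$. For the latter, restrict the Day convolution action on $\mathrm{Seq}(\mathrm{Ind}\,\mathcal C)$.

Fix $k\ge0$ and put
$$t=\tau^k,\qquad TX=\Sigma X\langle k\rangle.$$
In the applications, $k=r-1$.

The sequence $\langle0,\mathbb S\rangle/t$ vanishes at all indices $\ge k$. It therefore receives no nonzero maps from its own $k$-fold shift. Consequently, **$t$ is null on every object of the form $M/t$.**

### Conflations

Call a map $Z\to Y$ *divisible* if it factors through $t\colon Y\langle k\rangle\to Y$. By naturality of $t$, this is equivalent to factoring through $t\colon Z\to Z\langle-k\rangle$. Divisible maps form a two-sided ideal that is stable under suspension. A divisible map into or out of an object $M/t$ is null.

**Definition 2.1.** A *$k$-conflation* is a cofiber sequence $X\xrightarrow{i}Y\xrightarrow{p}Z$ whose connecting map $Z\to\Sigma X$ is divisible. We then call $i$ a *$k$-cofibration* and $p$ a *$k$-fibration*.

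Write $q\colon X\to X/t$ for the cofiber of $t\colon X\langle k\rangle\to X$. Write $e\colon(\Sigma^{-1}Z\langle-k\rangle)/t\to Z$ for the fiber of $t\colon Z\to Z\langle-k\rangle$.

**Lemma 2.2.** *A map $i\colon X\to Y$ is a $k$-cofibration if and only if $q$ extends along $i$, and if and only if every map $X\to M/t$ does. Dually, $p\colon Y\to Z$ is a $k$-fibration if and only if $e$ lifts along $p$, and if and only if every map $M/t\to Z$ does.*

*Both classes are closed under composition. Cofibrations are stable under pushout, and fibrations are stable under pullback.*

*Proof.* A map out of $X$ extends along $i$ exactly when it annihilates $\Sigma^{-1}Z\to X$. For $q$, this says that the latter map is divisible. A divisible map is annihilated by every map to $M/t$. The statement about fibrations is dual.

Closure under composition follows from the extension and lifting properties. The last assertion holds because divisible maps form an ideal. ∎

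In particular, every map $f\colon X\to Y$ gives a natural $k$-conflation
$$X\xrightarrow{(f,q)}Y\oplus X/t\longrightarrow\operatorname{cofib}(f\circ t).\tag{2.1}$$
Dually, $(f,e)$ is a $k$-fibration onto $Y$. For $Y=0$, the conflation (2.1) is $X\to X/t\to TX$.

**Definition 2.3.** An additive functor $F$ from $\mathcal S$ to an abelian category is *$k$-exact* if it annihilates all objects $M/t$ and $FX\to FY\to FZ$ is exact for every $k$-conflation.

A map $f$ is an *$F$-equivalence* if $FT^jf$ is invertible for all $j\in\mathbb Z$. An object $X$ is *acyclic* if $FT^jX=0$ for all $j$.

**Lemma 2.4.** *If $K$ is a homological functor on $\mathcal S$, then $FX=\operatorname{im}\big(K(t)\colon K(X\langle k\rangle)\to KX\big)$ is $k$-exact. In particular, $D^{k+1}$ and $E^{k+1}$ are $k$-exact.*

*Proof.* We have $F(M/t)=0$ because $t$ is null on $M/t$. Also $FX=\ker K(q)$.

Given a conflation, choose $\rho\colon Y\to X/t$ with $\rho i\simeq q$. The map $K(\rho)$ sends $FY$ into $F(X/t)=0$. Hence $K(i)^{-1}(FY)\subset\ker K(q)=FX$. It follows that
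$$\ker F(p)=FY\cap\operatorname{im}K(i)=K(i)(FX).$$

For the last assertion, take $KX=(H_mX(s))_{m,s}$ and $KX=(H_m(X/\tau^{k+1})(s))_{m,s}$. ∎

The functor $T$ only reindexes $D^r$ and $E^r$. So Definitions 1.1 and 2.3 give the same equivalences.

**Lemma 2.5.** *Let $F$ be $k$-exact, and let $X\xrightarrow{i}Y\xrightarrow{p}Z$ be a $k$-conflation with connecting map $t\delta$, where $\delta\colon Z\to TX$. Then there is a long exact sequence*
$$\cdots\to FX\xrightarrow{Fi}FY\xrightarrow{Fp}FZ\xrightarrow{F\delta}FTX\xrightarrow{FTi}FTY\to\cdots.$$
*Hence $i$ is an $F$-equivalence if and only if $Z$ is acyclic, and $p$ is an $F$-equivalence if and only if $X$ is acyclic.*

*Proof.* The conflation is the pullback of $X\to X/t\to TX$ along $\pm\delta$. So there is a cofiber sequence $Y\to Z\oplus X/t\to TX$ with connecting map $\pm\Sigma i\circ t=\pm t\circ Ti$. This is again a conflation. Since $F(X/t)=0$, it gives exactness at $FZ$.

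Repeating the construction gives exactness at $FTX$. Finally, every power of $T$ preserves conflations. ∎

### Stability

We use two results of Cisinski. Consider an ∞-category with a final object, a subcategory of weak equivalences satisfying two-out-of-three, and a subcategory of fibrations. Both subcategories contain the equivalences. Suppose that:

- all maps to the final object are fibrations;
- fibrations and trivial fibrations admit pullbacks and are stable under them;
- every map is a weak equivalence followed by a fibration.

Let $\gamma$ be the localization functor. Then the following hold.

**(F1)** The localization has finite limits, and $\gamma$ preserves the final object and pullbacks along fibrations [Cis, Proposition 7.5.6].

**(F2)** Let $W(X)$ be the full subcategory of the slice over $X$ spanned by the trivial fibrations $p\colon Z\to X$. Then $g\mapsto\gamma(g)\gamma(p)^{-1}$ induces an equivalence [Cis, §7.2]
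$$\operatorname*{colim}_{Z\in W(X)^{\rm op}}\mathrm{Map}(Z,Y)\simeq\mathrm{Map}(\gamma X,\gamma Y).$$

**Theorem 2.6.** *Let $F$ be $k$-exact, and let $\gamma\colon\mathcal S\to\mathcal L$ be the localization at $F$-equivalences.*

*(a) The ∞-category $\mathcal L$ is stable. The functor $\gamma$ sends $k$-conflations to cofiber sequences, and $\Sigma\gamma\simeq\gamma T$.*

*(b) Every arrow of $\mathcal L$ is equivalent to the image of a $k$-cofibration.*

*(c) The functor $F$ descends to a homological functor on $\mathcal L$, and $\gamma$ inverts only the $F$-equivalences.*

*(d) A map $f$ has $\gamma f\simeq0$ if and only if it factors through an acyclic object.*

*Proof.* By Lemmas 2.2 and 2.5 and the factorization through $(f,e)$, the $k$-fibrations satisfy the hypotheses above. By (2.1), the $k$-cofibrations satisfy the dual hypotheses.

So $\mathcal L$ is pointed and has finite colimits, and $\gamma$ sends conflations to cofiber sequences. The natural conflation $X\to X/t\to TX$ gives $\Sigma\gamma\simeq\gamma T$. The autoequivalence $T$ descends to $\mathcal L$, so $\Sigma$ is invertible. Thus $\mathcal L$ is stable by [HA, Corollary 1.4.2.27], which proves (a).

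Part (b) follows from (F2) and (2.1). Part (c) follows from (a) and (b), because all the functors $FT^j$ descend.

For (d), acyclic objects clearly vanish in $\mathcal L$. For the converse, by (F2) it suffices to prove the following: if $w\colon Z'\to Z$ is an $F$-equivalence and $gw$ factors through an acyclic object $N$, then $g$ also factors through an acyclic object.

Form the pushout $P$ of the trivial cofibration $(w,q)\colon Z'\to Z\oplus Z'/t$ along $Z'\to N$. The map $N\to P$ is a trivial cofibration, so $P$ is acyclic. The map $(g,0)$ extends to $P$, so $g$ factors through $P$. ∎

By (b), the composite of $\gamma$ with any further localization is the localization of $\mathcal S$ at the maps that the composite inverts. We use this without comment below.

### Presentability

**Theorem 2.7.** *In Theorem 2.6, suppose that $\mathcal S$ is presentable, that $F$ is accessible with locally presentable target, and that acyclic objects are closed under coproducts. Then $\mathcal L$ is presentable and $\gamma$ preserves coproducts.*

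The proof uses an elementary observation.

**Lemma 2.8.** *Let $\mathcal S$ be $\kappa$-compactly generated. A functor from $\mathcal S$ to a cocomplete category preserves all coproducts if it preserves $\kappa$-filtered colimits and $\kappa$-small coproducts of $\kappa$-compact objects.*

*Proof.* Every coproduct is a $\kappa$-filtered colimit of $\kappa$-small ones. In a $\kappa$-small coproduct, write each summand $X_i$ as a colimit of $\kappa$-compact objects $X_{i,a}$ over a $\kappa$-filtered poset $A_i$. Then $\bigoplus X_i$ is the colimit of the objects $\bigoplus X_{i,a_i}$ over the $\kappa$-filtered poset $\prod A_i$. ∎

*Proof of Theorem 2.7.* **Step 1: coproducts.** By (2.1) and Lemma 2.5, a map $f$ is an $F$-equivalence exactly when $\operatorname{cofib}(ft)$ is acyclic. So $F$-equivalences are closed under coproducts. Consider the map
$$\Big[\gamma\bigoplus X_i,\gamma Y\Big]\to\prod[\gamma X_i,\gamma Y].$$
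It is surjective: represent each component by a fraction $X_i\leftarrow Z_i\to Y$, and take the coproduct.

For injectivity, use the dual of (F2) to represent an element of the kernel by a map $f\colon\bigoplus X_i\to Y'$, where $Y\to Y'$ is an $F$-equivalence. By Theorem 2.6(d), each component of $f$ factors through an acyclic object. Hence so does $f$, and $\gamma f\simeq0$.

Since $\mathcal L$ is stable and $\gamma$ is essentially surjective, it follows that $\gamma$ preserves coproducts and that $\mathcal L$ is cocomplete.

**Step 2: mapping spaces.** The acyclic objects form an accessible, accessibly embedded subcategory [HTT, Proposition 5.4.6.6]. By uniformization ([AR, Theorem 2.19], [HTT, §5.4]) we can choose an uncountable regular cardinal $\kappa$ such that:

- $\mathcal S$ is $\kappa$-compactly generated;
- $F$ preserves $\kappa$-filtered colimits;
- every acyclic object is a $\kappa$-filtered colimit of acyclic objects that are $\kappa$-compact in $\mathcal S$.

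Let $X$ be $\kappa$-compact, and let $W(X)^\kappa\subset W(X)$ consist of the maps with $\kappa$-compact source. We claim that the colimit in (F2) can be restricted to $W(X)^\kappa$. By [HTT, Theorem 4.1.3.1], it suffices to show that $W(X)^\kappa_{/Z}$ is filtered for every $Z\in W(X)$.

The map $Z\to X$ has an acyclic fiber $N$ and a connecting map $t\delta$, with $\delta\colon X\to TN$. Write $N=\operatorname{colim}N_a$ as above. After passing to a cofinal diagram, $\delta$ lifts compatibly to the objects $TN_a$. The objects
$$Z_a=\operatorname{fib}(X\to TN_a\to\Sigma N_a)$$
lie in $W(X)^\kappa$ and have colimit $Z$. A finite diagram in $W(X)^\kappa_{/Z}$ has a $\kappa$-compact colimit in $\mathcal S_{/Z}$, and that colimit maps over $Z$ to some $Z_a$. This proves the claim.

Therefore $\mathrm{Map}(\gamma X,\gamma(-))$ takes small values and preserves $\kappa$-filtered colimits. Moreover, any map $\gamma X\to\gamma Y$ is a fraction $X\leftarrow Z\to Y$ with $Z$ $\kappa$-compact.

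**Step 3: generation.** Let $\mathcal L_0\subset\mathcal L$ be the full subcategory on the images of $\kappa$-compact objects. It is essentially small. By Steps 1 and 2 and (2.1), it is closed under $\kappa$-small coproducts, desuspensions, and cofibers.

The restricted Yoneda functor therefore takes values in the presheaves that preserve $\kappa$-small limits. This gives an exact functor
$$y\colon\mathcal L\to\mathrm{Ind}_\kappa(\mathcal L_0)$$
with presentable stable target. By Step 2, the composite $y\gamma$ preserves $\kappa$-filtered colimits. It also preserves $\kappa$-small coproducts of $\kappa$-compact objects, and hence all coproducts by Lemma 2.8. By Step 1, $y$ preserves coproducts, and thus all colimits.

The inclusion of $\mathcal L_0$ extends to a left adjoint $\lambda$ of $y$. The unit $\mathrm{id}\to y\lambda$ is an equivalence on $\mathcal L_0$, and hence everywhere. It remains to show that $y$ detects zero objects.

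Suppose $y\gamma X=0$, and write $X$ as a $\kappa$-filtered colimit of $\kappa$-compact objects $X_a$. Each map $X_a\to X$ is null in $\mathcal L$, so it induces zero on $FT^j$. Since $FT^jX=\operatorname{colim}FT^jX_a$, the object $X$ is acyclic. Thus $y$ is an equivalence. ∎

**Example 2.9.** Let $\mathcal C$ be stable and $\kappa$-compactly generated. Let $\mathcal A$ be the locally presentable abelian category of additive functors $(h\mathcal C^\kappa)^{\rm op}\to\mathrm{Ab}$ that send $\kappa$-small coproducts to products [Nee, Chapter 6]. The functor $X\mapsto[-,X]$ is homological, detects zero objects, and preserves $\kappa$-filtered colimits. By Lemma 2.8 it is a homology theory.

### Complete objects

Now let $\mathcal C$ be presentable, let $H$ be a homology theory, and put $k=r-1$. The functor $D^r$ is accessible. A sequence $X$ is $D^r$-acyclic exactly when every $H_m$ annihilates every component of $t$, and this condition is closed under coproducts. So $\mathrm{Seq}_r$ is presentable and stable by Theorem 2.7.

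Write $\gamma\colon\mathrm{Seq}(\mathcal C)\to\mathrm{Seq}_r$ for the localization functor. For $Y$ in $\mathrm{Seq}_r$, let $G(Y)$ be the cofiber of $\tau\colon Y\langle1\rangle\to Y$, formed in $\mathrm{Seq}_r$.

**Lemma 2.10.** *There is a natural equivalence $G(\gamma X)\simeq\gamma(X/\tau^r)$. Hence $f$ is an $E^r$-equivalence if and only if $\tau$ is invertible on $\operatorname{cofib}(\gamma f)$.*

*Proof.* Apply (2.1) to $\tau\colon X\langle1\rangle\to X$. Its third term is $X/\tau^{k+1}$, which gives the first claim. Thus $D^rG\gamma=E^r$ up to reindexing. The second claim follows because $G$ is exact and $D^r$ creates equivalences on $\mathrm{Seq}_r$. ∎

**Lemma 2.11.** *The map $\tau$ is invertible on $\gamma X$ if and only if $\gamma X$ is equivalent to the image of a constant sequence.*

*Proof.* One direction is clear. For the other, suppose that $\tau$ is invertible on $\gamma X$. Fix $m$ and put
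$$M_n=H_mX(n),\qquad D_n=D^r_{m,n}X,\qquad K_n=\ker(M_n\to M_{n+k}).$$
The maps $D_n\to D_{n+1}$ are isomorphisms. So $M_n=D_n\oplus K_n$ compatibly with $\tau$, and $\tau^k$ vanishes on the $K_n$.

The map $1-\tau$ is therefore invertible on $\bigoplus K_n$. On $\bigoplus D_n$ it is a split monomorphism with cokernel $D_0$. Now $\operatorname{colim}X$ is the cofiber of $1-\tau$ on $\bigoplus X(n)$, and $H$ preserves coproducts. So each map $D_n\to H_m\operatorname{colim}X$ is an isomorphism. This says that $X\to\operatorname{const}(\operatorname{colim}X)$ is a $D^r$-equivalence. ∎

*Proof of Theorem 1.3.* The first assertion follows from Lemma 2.4 and Theorem 2.6.

Under the additional hypotheses, let $\mathcal I\subset\mathrm{Seq}_r$ be the stable subcategory of objects on which $\tau$ is invertible. The object $Y^\infty=\lim_nY\langle n\rangle$ lies in $\mathcal I$, since $\tau$ acts on this limit by reindexing the tower.

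For $I\in\mathcal I$, the maps $\mathrm{Map}(I,Y\langle n+1\rangle)\to\mathrm{Map}(I,Y\langle n\rangle)$ are equivalences, by naturality of $\tau$. So $Y^\infty\to Y$ is the coreflection onto $\mathcal I$. Consequently $Y\to\widehat Y$ is the reflection onto the right orthogonal of $\mathcal I$, and completion inverts exactly the maps whose cofiber lies in $\mathcal I$.

This identifies (2), (3), and (4). Lemma 2.11 identifies them with (5), and Lemma 2.10 identifies them with (1). Completion is an accessible functor, so its image is presentable.

Finally, $G$ preserves limits and colimits in $\mathrm{Seq}_r$, and it inverts the same maps as completion. Its restriction to complete objects is therefore continuous, cocontinuous, and conservative. ∎

## 3 Higher pages in the language of décalage

We recall three facts from [Ant], rewritten for increasing filtrations.

**(B1)** The ∞-category $\mathrm{Seq}(\mathrm{Sp})$ has the *Beilinson t-structure*. A sequence $X$ is $j$-connective if each $\mathrm{Gr}_nX$ is $(n+j)$-connective. It is $j$-truncated if each $X(n)$ is $(n+j)$-truncated. It follows that $\mathrm{Gr}_n\tau^B_{\ge j}X=\tau_{\ge n+j}\mathrm{Gr}_nX$.

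**(B2)** This t-structure is compatible with Day convolution. Its Whitehead tower is lax symmetric monoidal, compatibly with the maps $\tau^B_{\ge j}X\to X$. So the functor
$$(\mathrm{Dec}\,X)(w)=\operatorname{colim}\tau^B_{\ge-w}X$$
is lax symmetric monoidal.

**(B3)** For $r\ge1$ there are natural isomorphisms $E^r_{m,w}(\mathrm{Dec}\,X)\cong E^{r+1}_{m,w+m}X$.

### Décalage and conflations

**Lemma 3.1.** *For $k\ge0$ there are natural surjections*
$$\theta^k\colon\pi_{m,w+km}X\to\pi_{m,w}\mathrm{Dec}^kX$$
*with kernel $\ker\tau^k$. They commute with $\tau$ and with pairings. In particular, $\mathrm{Dec}^k$ preserves coproducts and filtered colimits, annihilates every $X/\tau^k$, and inverts exactly the $D^{k+1}$-equivalences.*

*Proof.* It suffices to treat $k=1$ and iterate. Let $P\to X\to Q$ be the truncation sequence with $P=\tau^B_{\ge-w}X$, and put $s=w+m$.

The spectrum $Q(s)$ is $(m-1)$-truncated and $Q(s+1)$ is $m$-truncated. So $\pi_mP(s)\to\pi_mX(s)$ is bijective and $\pi_mP(s+1)\to\pi_mX(s+1)$ is injective.

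The spectrum $\mathrm{Gr}_nP$ is $(n-w)$-connective. So $\pi_mP(s)\to\pi_mP(s+1)$ is surjective, and all later transition maps are bijective on $\pi_m$.

Hence the composite
$$\theta\colon\pi_mX(s)\cong\pi_mP(s)\to\pi_m\operatorname{colim}P$$
is surjective with kernel $\ker\tau$. It commutes with $\tau$ by construction, and with pairings by (B2). ∎

**Lemma 3.2.** *The functor $\mathrm{Dec}^k$ sends $k$-conflations to cofiber sequences.*

*Proof.* We first show that $\mathrm{Dec}$ preserves any cofiber sequence $X\to Y\to Z$ in which $E^1X\to E^1Y$ is injective.

Fix $j$. Let $P$ be the cofiber of $\tau^B_{\ge j}X\to\tau^B_{\ge j}Y$, and let $Q$ be the cofiber of $\tau^B_{<j}X\to\tau^B_{<j}Y$. We obtain a cofiber sequence $P\to Z\to Q$ in which $P$ is $j$-connective and $Q$ is $j$-truncated.

Injectivity on $E^1$ gives $\pi_{n+j}\mathrm{Gr}_nQ=0$. We also have $\pi_{n+j}Q(n-1)=0$, and so $\pi_{n+j}Q(n)=0$. Thus $Q$ is $(j-1)$-truncated, and $P\simeq\tau^B_{\ge j}Z$. Taking colimits proves the claim.

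Now let $X\to Y\to Z$ be a $k$-conflation, and let $1\le j\le k$. It is a $(j-1)$-conflation, and the map $\delta$ of Lemma 2.5 can be chosen to factor through $\tau$. The map $\tau$ induces zero on $E^j$, because $\tau^j$ is null on every $M/\tau^j$. So Lemma 2.5 shows that $E^jX\to E^jY$ is injective.

By (B3), the map $\mathrm{Dec}^{j-1}X\to\mathrm{Dec}^{j-1}Y$ is injective on $E^1$. Apply the first claim successively for $j=1,\dots,k$. ∎

### The comparison result

**Proposition 3.3.** *Let $\mathcal S$ be as in §2 and presentable. Let $\Phi\colon\mathcal S\to\mathcal D$ be a functor to a presentable stable ∞-category. Assume the following.*

*(a) The functor $\Phi$ preserves coproducts and sequential colimits.*

*(b) It sends $k$-conflations to cofiber sequences and annihilates all objects $M/t$.*

*(c) There is a set $\mathcal G$ of objects of $\mathcal S$ whose images are compact generators of $\mathcal D$, such that $[G,X]\to[\Phi G,\Phi X]$ is surjective for all $G\in\mathcal G$ and all $X$.*

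*Then $\Phi$ is the localization at the maps that it inverts.*

*Proof.* By (b) we have $\Phi T\simeq\Sigma\Phi$, so we may enlarge $\mathcal G$ to be closed under $T^{\pm1}$. The functor $FX=([\Phi G,\Phi X])_{G\in\mathcal G}$ is $k$-exact. Its equivalences are the maps inverted by $\Phi$. By Theorem 2.6, the functor $\Phi$ induces an exact conservative functor $\bar\Phi\colon\mathcal L\to\mathcal D$.

**Claim.** *For every $\varphi\colon\Phi X\to N$ there are a map $f\colon X\to X'$ and an equivalence $\psi\colon\Phi X'\to N$ with $\psi\circ\Phi f\simeq\varphi$.*

Form $X_1$ by adding to $X$ one summand $G$ for each element of $[\Phi G,N]$, where $G$ ranges over $\mathcal G$. Then $\varphi$ extends to a map $\varphi_1\colon\Phi X_1\to N$ that is surjective on every $[\Phi G,-]$.

Suppose $\varphi_n\colon\Phi X_n\to N$ has been constructed. Let $u\colon M\to X_n$ be the sum of all classes $g\in[G,X_n]$, for $G\in\mathcal G$, such that $\varphi_n\circ\Phi g\simeq0$. Put $X_{n+1}=\operatorname{cofib}(u\circ t)$.

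By (2.1) and (b), the object $\Phi X_{n+1}$ is the cofiber of $\Phi u$. By (a), the map $\varphi_n\circ\Phi u$ is null. So $\varphi_n$ extends to a map $\varphi_{n+1}$. By (c), the kernel of $\varphi_n$ on $[\Phi G,-]$ maps to zero in $[\Phi G,\Phi X_{n+1}]$.

Let $X'=\operatorname{colim}X_n$. By (a), the maps $\varphi_n$ extend to $\psi\colon\Phi X'\to N$. By compactness, $\psi$ is bijective on every $[\Phi G,-]$. This proves the claim.

Taking $X=0$ shows that $\bar\Phi$ is essentially surjective.

Given $\varphi\colon\Phi X\to\Phi Y$, apply the claim to $(\varphi,\mathrm{id})\colon\Phi(X\oplus Y)\to\Phi Y$. We obtain maps $X\xrightarrow{f}Z\xleftarrow{w}Y$ such that $\Phi w$ is invertible and $\varphi\simeq(\Phi w)^{-1}\Phi f$. So $\bar\Phi$ is full on homotopy categories.

Finally, suppose that $\bar\Phi h\simeq0$, and let $c$ be the map from the target of $h$ to its cofiber. Then $\bar\Phi c$ has a retraction, which lifts to a map $\rho$ by fullness. By conservativity, $\rho c$ is invertible. Since $ch\simeq0$, we get $h\simeq0$.

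Thus $\bar\Phi$ is an exact functor inducing an equivalence of homotopy categories. It is therefore an equivalence. ∎

*Proof of Theorem 1.4.* Put $k=r-1$. By (B2) we have a functor
$$\Phi=\mathrm{Dec}^k\colon\mathrm{Mod}_R\to\mathrm{Mod}_{\Phi R}.$$
Conditions (a) and (b) of Proposition 3.3 hold by Lemmas 3.1 and 3.2.

For (c), take the free modules $G=R\langle s\rangle$, with generators $x\in\pi_{0,s}G$. The class $\theta^kx$ defines a module map $(\Phi R)\langle s\rangle\to\Phi G$. On homotopy groups this map is $\theta^ka\mapsto\theta^k(ax)$. It is bijective, because $a\mapsto ax$ is a bijection commuting with $\tau$.

So the objects $\Phi G$ are the free modules, which are compact generators. By naturality, the map $[G,X]\to[\Phi G,\Phi X]$ is the surjection $\theta^k\colon\pi_{0,s}X\to\pi_{0,s}\Phi X$.

Proposition 3.3 and Lemma 3.1 now give the first equivalence. Completion of $\Phi R$-modules is the reflective localization at graded equivalences, by the symmetric monoidal localization of [GP]. By (B3), the map $\Phi f$ is a graded equivalence exactly when $f$ is an $E^r$-equivalence. This gives the second equivalence.

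For the last assertion, take $R=\langle0,A\rangle$, whose modules are the sequences of $A$-modules. By Lemma 3.1, the natural map $(\mathrm{Dec}^kR)(w)\to A$ is bijective on $\pi_m$ when $w+km\ge0$. Otherwise its source has $\pi_m=0$. So it is the stated connective cover. ∎

### Symmetric monoidal structures

Suppose that $R$ is an $\mathbb E_\infty$-algebra, and keep $\Phi=\mathrm{Dec}^{r-1}$. Theorem 1.4 makes $\mathrm{Fil}_r(R)$ closed symmetric monoidal, under the completed tensor product over $\Phi R$. The localization functor is lax symmetric monoidal.

Call an $R$-module $X$ *$r$-flat* if the structure map
$$\mu\colon\Phi X\otimes_{\Phi R}\Phi Y\to\Phi(X\otimes_RY)$$
is an equivalence for all $Y$.

**Proposition 3.4.** *Every $R$-module is connected to an $r$-flat module by a zigzag of $D^r$-equivalences. Tensoring with an $r$-flat module preserves $E^r$-equivalences. Hence the tensor product of $\mathrm{Fil}_r(R)$ is computed by Day convolution over $R$, after replacing one factor by an $r$-flat module.*

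*Proof.* For $X=R\langle s\rangle$, the map $\mu$ induces the bijection $\theta^ky\mapsto\theta^k(x\otimes y)$. So these modules are $r$-flat.

As functors of $X$, the source and target of $\mu$ satisfy (a) and (b) of Proposition 3.3. The $r$-flat modules therefore include all $M/t$. They are closed under coproducts, sequential colimits, and $T^{\pm1}$, and they satisfy two-out-of-three in $k$-conflations.

It follows that the construction in the claim, started from $X=0$ and $N=\Phi Y$, produces an $r$-flat module $X'$ with $\Phi X'\simeq\Phi Y$. Theorem 1.4 and (F2) provide the zigzag.

The second assertion follows from (B3), because tensoring over $\Phi R$ preserves graded equivalences. ∎

## 4 Application: dependence on the page

Put $\mathbb S_k=\mathrm{Dec}^k\langle0,\mathbb S\rangle$. By Theorem 1.4, the category $\mathrm{Fil}_{k+1}(\mathrm{Sp},\pi_0)$ consists of the complete $\mathbb S_k$-modules. This description gives it an action of $\mathcal V$.

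**Proposition 4.1.** *The categories $\mathrm{Fil}_r(\mathrm{Sp},\pi_0)$, for $r\ge1$, are pairwise inequivalent as $\mathcal V$-modules. The one for $r=1$ is not equivalent to any of the others even as an ∞-category.*

*Proof.* We recover $k$ as the largest $j$ such that multiplication by $2$ is null on $X/\tau^j\otimes\mathbb S/2$ for every complete $\mathbb S_k$-module $X$.

Recall that multiplication by $2$ on $\mathbb S/2$ factors through $\eta\colon\Sigma\mathbb S\to\mathbb S$, and that $[\mathbb S/2,\mathbb S/2]=\mathbb Z/4$. In the homotopy of $\mathbb S_k$ we have $\eta=\tau^k\tilde\eta$ with $\tilde\eta\in\pi_{1,-k}$. So $\eta$ acts as zero on $X/\tau^j$ for $j\le k$, and the condition holds for these $j$.

For $j>k$, take $X=\mathbb S_k$ and put $Y=(X/\tau^j)(0)$. The fiber of $\mathbb S\to Y$ is $2$-connective. Hence $[\mathbb S/2,\mathbb S/2]$ injects into $[\mathbb S/2,Y/2]$. So $2$ is not null on $Y/2$, and the condition fails.

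For the second assertion, the objects $\mathbb S_k\langle w\rangle/\tau$ are compact generators of the complete modules, since they corepresent $\Sigma^{-1}\mathrm{Gr}_{w+1}$. For $k\ge1$, each $\mathrm{Gr}_w\mathbb S_k$ has at most one nonzero homotopy group. Every mapping spectrum between compact objects therefore has only finitely many nonzero homotopy groups. For $k=0$, the endomorphism spectrum of $\mathbb S_0/\tau$ is $\mathbb S$, which has infinitely many. ∎

## 5 Application: synthetic spectra

Let $E$ be a ring spectrum of Adams type. Let $\mathcal P$ be the ∞-category of finite spectra with finitely generated projective $E$-homology, in which the $E_*$-surjections are the coverings. Write $E=\operatorname{colim}E_\alpha$ as a filtered colimit, with $E_\alpha$ and its dual $DE_\alpha$ in $\mathcal P$.

Let $\mathcal D$ be the ∞-category of presheaves of spectra on $\mathcal P$ that preserve finite products. We use the following facts from Pstrągowski [Pst, §§2–5].

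- The presheaves $\tau_{\ge0}\mathrm{map}(-,Q)$ corepresent evaluation at $Q\in\mathcal P$. They are compact generators of $\mathcal D$.
- Hypercomplete synthetic spectra are the reflective localization of $\mathcal D$ at the maps that induce isomorphisms on homotopy sheaves.
- The synthetic map $\tau$ is the colimit-to-limit comparison $\Sigma N(\Sigma P)\to N(P)$.
- Product-preserving sheaves of abelian groups on $\mathcal P$ are equivalent to $E_*E$-comodules, with the sheaf represented by $P$ corresponding to $E_*P$.

By the last fact, the sheafification of an additive presheaf $U$ corresponds to a comodule with underlying groups $\operatorname{colim}_\alpha U(\Sigma^jDE_\alpha)$. Indeed, both constructions preserve colimits and they agree on representable presheaves.

**Theorem 5.1.** *The functor $\Phi\colon\mathrm{Seq}(\mathrm{Sp})\to\mathcal D$ defined by*
$$\Phi(X)(P)=(\mathrm{Dec}\,\mathrm{map}(P,X))(0)$$
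*induces an equivalence between $\mathrm{Fil}_2(\mathrm{Sp},E_*)$ and the ∞-category of $\tau$-complete hypercomplete $E$-based synthetic spectra.*

*Proof.* We apply Proposition 3.3 with $k=1$. Conditions (a) and (b) are checked at each finite spectrum $P$, where they follow from Lemmas 3.1 and 3.2.

For (c), take $G=\langle0,Q\rangle$ with $Q\in\mathcal P$. By Lemma 3.1 we have $\Phi G\simeq\tau_{\ge0}\mathrm{map}(-,Q)$, with universal element $\theta(\mathrm{id}_Q)$. The map $[G,X]\to[\Phi G,\Phi X]$ is then the surjection $\theta$ for the sequence $\mathrm{map}(Q,X)$.

So $\Phi$ is a localization, and so is its composite with hypersheafification and $\tau$-completion. Suspension is an automorphism of the site, so hypersheafification commutes with taking the cofiber of $\tau$. Hence the composite inverts $f$ exactly when $\Phi(f)/\tau$ induces isomorphisms on homotopy sheaves.

Put $M=\mathrm{map}(P,X)$. The comparison map $\Sigma\tau^B_{\ge0}\Sigma^{-1}M\to\tau^B_{\ge0}M$ lies over the identity of $M$. It is therefore the canonical map $\tau^B_{\ge1}M\to\tau^B_{\ge0}M$. Together with (B3), this gives
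$$\pi_m\big((\Phi X/\tau)(P)\big)\cong\pi_m\mathrm{Gr}_0\mathrm{Dec}\,M\cong E^2_{m,m}\big(\mathrm{map}(P,X)\big),$$
naturally in $P$ and $X$.

Now take $P=\Sigma^jDE_\alpha$ and pass to the colimit over $\alpha$. The result is
$$E^2_{m,m}(\Sigma^{-j}E\otimes X)=E^2_{m+j,m}(E\otimes X).$$
As $m$ and $j$ vary, these are all the groups on the second page of the $E_*$-spectral sequence of $X$. Thus the composite inverts exactly the $E^2$-equivalences for $E_*$. ∎
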